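\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=2pt,topsep=4pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{note}[theorem]{Note}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}

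\title{The Galois orbits of braided fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cB$ be a modular, or a pseudounitary braided, fusion category with $k$ Galois orbits. We prove that after a product of quantum $\mathfrak{sl}_2$ categories is split off, at most $k-1$ primes divide the dimension of $\cB$. In the modular case the order of the $T$-matrix of the remaining factor has at most $45k$ prime factors, counted with multiplicity. It follows that for each $k$ and each finite set of primes there are only finitely many such categories whose dimension involves no other prime. No bound on the rank is assumed.
\end{abstract}

\maketitle

% ======================================================================
\section{A non-technical introduction}
% ======================================================================

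Modular fusion categories are usually sorted by rank, because P.\ Bruillard, S.-H.\ Ng, E.\ Rowell and Z.\ Wang proved that each rank contains finitely many \cite{BNRW}. Their theorem was extended to braided fusion categories in \cite{JMNR} and made effective by B.\ Li \cite{Li}. The Galois action supplies a much smaller invariant, the number of its orbits. A pointed category of rank $p^a$ can have only $a+1$ orbits, and categories of arbitrarily large rank can have just one.

The categories with one orbit were classified by S.-H.\ Ng, Y.\ Wang and Q.\ Zhang \cite{NWZ}: they are products of quantum $\mathfrak{sl}_2$ categories at distinct primes. J.\ Plavnik, A.\ Schopieray, Z.\ Yu and Q.\ Zhang took up the count of orbits in general and began the study of the case of two \cite{PSYZ}. Schopieray has since carried the Galois action over to degenerate categories \cite{Sch}. To our knowledge, no finiteness theorem for an arbitrary number of orbits is in the literature.

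We prove one here. Apart from the factors of Ng--Wang--Zhang, each prime dividing the dimension requires an additional orbit, and high powers of a prime in the order of the twist require proportionally many. So an infinite family with boundedly many orbits must involve larger and larger primes. The theorems of \cite{BNRW} and \cite{NWZ} are special cases of our results, but both are used in the proofs. We do not classify the categories with a given number of orbits, and we do not settle Ostrik's question \cite{Ost} on rank-finiteness without a braiding.

The results are stated in Section~\ref{sec:tech}, and Section~\ref{sec:prelim} recalls what we need about modular representations. Section~\ref{sec:local} concerns representations of $\SL(\Z/p^a)$. Modular categories are treated in Section~\ref{sec:structure} and degenerate ones in Section~\ref{sec:degenerate}.

% ======================================================================
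\section{Technical introduction}\label{sec:tech}
% ======================================================================

For a braided fusion category $\cB$, let $\Ch(\cB)$ be the set of ring homomorphisms from the Grothendieck ring $K(\cB)$ to $\overline{\Q}$. The \emph{number of Galois orbits} $k(\cB)$ is the number of orbits of $\operatorname{Gal}(\overline{\Q}/\Q)$ on $\Ch(\cB)$. Equivalently, $K(\cB)\otimes\Q$ is a product of $k(\cB)$ fields. If $\cB$ is modular, its simple objects index $\Ch(\cB)$ and $k(\cB)$ counts the orbits of the classical action on them \cite{CG}. If $\cB=\Rep(G)$, then $k(\cB)$ is the number of conjugacy classes of cyclic subgroups of $G$. A modular category with one orbit is called \emph{transitive}.

We say that a prime \emph{divides} $\dim(\cB)$ if it divides the norm of this algebraic integer. We write $N_\theta$ for the order of the twist.

\begin{maintheorem}\label{thm:main}
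Let $\cB$ be a modular fusion category or a pseudounitary braided fusion category, and let $k=k(\cB)$. There is a braided equivalence $\cB\simeq\cT\boxtimes\cB_0$, where $\cT$ is transitive modular and no prime divides both $\dim(\cT)$ and $\dim(\cB_0)$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item At most $k-1$ primes divide $\dim(\cB_0)$.
\item If $\cB$ is modular, then $N_\theta(\cB_0)$ has at most $45k$ prime factors, counted with multiplicity.
\item If $\cB$ is modular, then the matrices commuting with its $S$- and $T$-matrices form a space of dimension at most $k^24^{k+2}$.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}\label{thm:finite}
Fix an integer $k$ and a finite set of primes $\Pi$. Up to equivalence, there are only finitely many modular fusion categories, and only finitely many pseudounitary braided fusion categories, which have at most $k$ Galois orbits and whose dimension is divisible by no prime outside $\Pi$.
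\end{maintheorem}

In the modular case the growth of $k$ with the rank is at least logarithmic.

\begin{maincorollary}\label{cor:log}
Let $\cB$ be modular with $\cB_0\not\simeq\mathrm{Vec}$, and let $P$ be the largest prime dividing $\dim(\cB_0)$. Then
\[
k(\cB)\ge\frac{\log\operatorname{rank}(\cB_0)}{46\log P}.
\]
\end{maincorollary}

The bound in Theorem~\ref{thm:main}(a) is attained for $k\le4$. Part (b) and Corollary~\ref{cor:log} are optimal up to their constants, and Theorem~\ref{thm:finite} fails without the hypothesis on $\Pi$ (Example~\ref{ex:sharp}).

The starting point is the Galois symmetry of twists \cite{DLN}. It is normally used to show that individual orbits are large, which bounds $N_\theta$ in terms of the rank; see \cite{BNRW} and \cite[Lemma 4.1]{Li}. A bound on $k$ does not limit the size of an orbit, so we count different things. For (a), we arrange the square classes of the twists into a forest which has an edge for every prime that does not split off. The idea of splitting off a factor along a Weil representation comes from \cite{NWZ}, where the whole modular representation is irreducible. For (b), we attach a discriminant to each constituent of the modular representation, using the classical description of representations of $\SL(\Z/p^a)$ by binary quadratic forms (cf.\ \cite{NW}). A discriminant of large valuation produces twists of many different orders. One of small valuation produces many Galois conjugate constituents. Either alternative forces many orbits.

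\subsection*{Global conventions}
All categories are over $\mathbb{C}$. A modular fusion category is a nondegenerate braided fusion category with a spherical structure, which need not be positive. Pseudounitary categories carry their positive spherical structure. The set of simple objects is $\cO(\cB)$ and the centralizer of $\mathcal{D}$ in $\cB$ is $C_\cB(\mathcal{D})$. If $\mathcal{D}\subseteq\cB$ is nondegenerate, then $\cB\simeq\mathcal{D}\boxtimes C_\cB(\mathcal{D})$ \cite[Theorem 4.2]{Mug}, \cite[Theorem 3.13]{DGNO}; we use this without comment.

% ======================================================================
\section{Preliminaries}\label{sec:prelim}
% ======================================================================

\subsection{The modular representation}

Let $\cM$ be a modular fusion category, and let $V$ be the vector space with basis $e_X$, $X\in\cO(\cM)$. Put $\fs=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\ft=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Fix a representation $\rho$ of $\SL(\Z)$ on $V$ for which $s=\rho(\fs)$ and $t=\rho(\ft)$ are scalar multiples of the $S$- and $T$-matrices. Thus $t=\operatorname{diag}(t_X)$ with $t_X=t_\one\theta_X$, and $s_{\one,X}\ne0$ for all $X$. The characters of $K(\cM)$ are the maps $\varphi_Y(X)=s_{X,Y}/s_{\one,Y}$, and the permutation $\hat\sigma$ of $\cO(\cM)$ is defined by $\sigma\circ\varphi_Y=\varphi_{\hat\sigma(Y)}$.

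Let $n$ be the order of $t$ and $\Gamma=(\Z/n)^\times$. For $b\in\Gamma$, let $\sigma_b$ be the automorphism $\zeta_n\mapsto\zeta_n^b$ of $\Q(\zeta_n)$. The following is \cite[Theorem II and Remark 4.5]{DLN}.

\begin{theorem}\label{thm:DLN}
We have $N_\theta\mid n\mid12N_\theta$. The representation $\rho$ factors through $\SL(\Z/n)$ and has entries in $\Q(\zeta_n)$. For $b\in\Gamma$, the matrix $G_b=\rho(\operatorname{diag}(b,b^{-1}))$ is a signed permutation matrix with underlying permutation $\hat\sigma_b^{-1}$, and
\[
t_{\hat\sigma_b(X)}=t_X^{b^2},\qquad\sigma_b^2(\rho(g))=G_b\,\rho(g)\,G_b^{-1}\quad\text{for all }g\in\SL(\Z).
\]
\end{theorem}

We use three further results.
\begin{itemize}
\item The primes dividing $\dim(\cM)$ are exactly those dividing $N_\theta$ \cite[Theorem 3.9]{BNRW}.
\item The $\varphi_Y$ take values in $\Q(\zeta_{N_\theta})$ \cite[Proposition 5.7, Section 7]{NS}. Hence
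\begin{equation}\label{eq:rank}
\operatorname{rank}(\cM)\le k(\cM)\,N_\theta.
\end{equation}
\item The transitive modular categories are the Deligne products of categories $\cT_p$ for distinct primes $p\ge5$ \cite{NWZ}. Here $\cT_p$ denotes any Galois conjugate of the adjoint subcategory of $\mathcal{C}(\mathfrak{sl}_2,p-2)$. It has rank $(p-1)/2$, twist of order $p$, and no nontrivial invertible objects.
\end{itemize}

\subsection{Square classes}

The \emph{square class} of a root of unity $\tau$ is the set of all $\tau^{b^2}$ with $b$ prime to the order of $\tau$. By the Chinese remainder theorem, a square class is the same thing as a square class for each $p$-part $\tau^{(p)}$. By Theorem~\ref{thm:DLN}, the square class of $t_X$ is constant on Galois orbits.

The group $\SL(\Z/n)$ is the product of its factors $\SL(\Z/p^{a_p})$, where $p^{a_p}$ exactly divides $n$. Likewise $\Gamma=\prod_p\Gamma_p$. Each irreducible constituent of $\rho$ is therefore a tensor product $\pi=\bigotimes_p\pi_p$, and the eigenvalues of $\pi(\ft)$ are all the products of eigenvalues of the $\pi_p(\ft)$. Define $m_p$ to be the largest number of square classes met by the eigenvalues of $\pi_p(\ft)$, as $\pi$ runs over the irreducible constituents of $\rho$.

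% ======================================================================
\section{Two arithmetic lemmas}\label{sec:local}
% ======================================================================

In this section $\pi$ is an irreducible representation of $\SL(\Z/p^a)$ of \emph{level} $p^a$, meaning that it factors through no smaller power of $p$. For $a\ge2$ put $h=\lfloor a/2\rfloor$ and $\zeta=e^{2\pi i/p^h}$. A pair $(u,v)$ is \emph{primitive} if $p$ does not divide both entries.

\begin{lemma}\label{lem:form}
Let $a\ge2$. One can attach to $\pi$ a form $Q(u,v)=\alpha u^2+\beta uv+\gamma v^2$ over $\Z/p^h$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The coefficient $\alpha$ is a unit, and $\zeta^{Q(u,v)}$ is an eigenvalue of $\pi(\ft)^{p^{a-h}}$ for every primitive $(u,v)$.
\item The discriminant $\Delta(\pi)=\beta^2-4\alpha\gamma\in\Z/p^h$ depends only on the isomorphism class of $\pi$. If a Galois automorphism $\sigma$ satisfies $\sigma(\zeta)=\zeta^c$, then $\Delta(\sigma\pi)=c^2\Delta(\pi)$.
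\end{enumerate}
\end{lemma}

\begin{proof}
Since $2(a-h)\ge a$, the map $Y\mapsto1+p^{a-h}Y$ identifies the additive group of traceless matrices over $\Z/p^h$ with a normal subgroup $A$ of $\SL(\Z/p^a)$. Every character of $A$ has the form
\[
\xi\colon\begin{pmatrix}x&y\\z&-x\end{pmatrix}\longmapsto\zeta^{\alpha y-\beta x-\gamma z}
\]
for unique $\alpha,\beta,\gamma$. Let $Q_\xi$ be the form with these coefficients. Put
\[
Y(u,v)=\begin{pmatrix}-uv&u^2\\-v^2&uv\end{pmatrix},\qquad\text{so that}\qquad\xi(Y(u,v))=\zeta^{Q_\xi(u,v)}.
\]
The identity $gY(w)g^{-1}=Y(gw)$ holds for $g\in\SL$, as polynomials in the vector $w$. So conjugating $\xi$ by $g$ replaces $Q_\xi$ by $Q_\xi\circ g$. By Clifford's theorem, the characters of $A$ in $\pi$ form one conjugacy class. Their forms thus have a common discriminant. Applying $\sigma$ multiplies each form by $c$, which proves (b).

For the proof of (a), note that $\pi$ is nontrivial on the matrices congruent to $1$ modulo $p^{a-1}$. Hence $p$ does not divide all of $\alpha,\beta,\gamma$, and $Q_\xi$ takes a unit value at one of $(1,0)$, $(0,1)$, $(1,1)$. After conjugating $\xi$, we may assume that $\alpha$ is a unit, and we set $Q=Q_\xi$. Finally, for primitive $(u,v)$ the element $1+p^{a-h}Y(u,v)$ is conjugate to $1+p^{a-h}Y(1,0)=\ft^{p^{a-h}}$.
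\end{proof}

In particular $\pi(\ft)$ has order $p^a$. This also holds for $a\le1$, because the conjugates of $\ft$ generate the group. For $a\ge2$, let $\delta(\pi)\in\{0,\dots,h\}$ be the largest $j\le h$ such that $p^j$ divides $\Delta(\pi)$.

\begin{lemma}\label{lem:classes}
Let $m$ be the number of square classes met by the eigenvalues of $\pi(\ft)$.
\begin{enumerate}[label=(\alph*)]
\item Suppose $m=1$. Then either $\pi(\ft)$ is a scalar of order dividing $24$, or $p\ge5$, $a=1$ and $\pi$ is one of the two representations of dimension $(p-1)/2$. In the latter case the eigenvalues of $\pi(\ft)$ are distinct primitive $p$-th roots of unity, and their square class determines $\pi$.
\item If $a\ge2$, then $\delta(\pi)\le2m+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the proof of (a), first let $p^a\in\{1,2,3,4,8\}$. Every unit then has square $1$ modulo $p^a$, so $\pi(\ft)$ is scalar. If $p\ge5$ and $a=1$, the claim is read from the character table of $\SL(\Z/p)$ \cite[Section 5.2]{FH}. In dimensions $p$, $p+1$ and $(p+1)/2$, the eigenvalues of $\ft$ include $1$ and a primitive $p$-th root of unity. In dimension $p-1$ they include all primitive $p$-th roots of unity.

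In the remaining cases $h\ge1$, and $h\ge2$ if $p=2$. By Lemma~\ref{lem:form}(a), every value of $Q$ at a primitive pair is $\alpha$ times the square of a unit. For odd $p$ this is impossible, because a binary form over $\mathbb{F}_p$ either has a nontrivial zero or takes every nonzero value. For $p=2$, all these values are congruent to the odd number $\alpha$ modulo $4$. The pair $(0,1)$ shows that $\gamma$ is odd, and $(1,2)$ shows that $\beta$ is even. But then $Q(1,1)$ is even, a contradiction.

For the proof of (b), lift $\alpha,\beta,\gamma$ to integers, put $\Delta=\beta^2-4\alpha\gamma$ and $\delta=\delta(\pi)$, and assume $\delta\ge3$. Then
\[
4\alpha\,Q(u,1)=(2\alpha u+\beta)^2-\Delta.
\]
If $p=2$, then $\beta$ is even and we divide this identity by $4$. For every $p$, it follows that for each $i\ge0$ with $2i<\delta-2$ we can choose $u$ so that $Q(u,1)$ has valuation exactly $2i$. As $2i<h$, Lemma~\ref{lem:form}(a) gives an eigenvalue of $\pi(\ft)$ of order $p^{a-2i}$. Roots of unity of different orders lie in different square classes, so $m\ge(\delta-2)/2$.
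\end{proof}

% ======================================================================
\section{The structure theorem}\label{sec:structure}
% ======================================================================

Throughout this section $\cM$ is a modular fusion category with $k$ Galois orbits.

\subsection{Counting square classes}

\begin{lemma}\label{lem:forest}
Let $\Sigma$ be a set of primes dividing $n$. The roots of unity $\prod_{p\in\Sigma}t_X^{(p)}$, $X\in\cO(\cM)$, meet at least $1+\sum_{p\in\Sigma}(m_p-1)$ square classes. In particular,
\[
\sum_{p\mid n}(m_p-1)\le k-1.
\]
\end{lemma}

\begin{proof}
Regard the square classes in question as tuples indexed by $\Sigma$, and take them as the vertices of a graph. For each $p\in\Sigma$, choose a constituent $\pi$ attaining $m_p$, and fix an eigenvalue of $\pi_q(\ft)$ for each $q\ne p$. Varying the eigenvalue of $\pi_p(\ft)$ gives $m_p$ vertices which differ only in the coordinate $p$. Join them by a path with $m_p-1$ edges, and color these edges $p$.

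The resulting graph has no cycle. Indeed, suppose a cycle contains an edge of color $p$. Only edges of color $p$ change the coordinate $p$, and this coordinate distinguishes the vertices of the path of color $p$. So the cycle projects to a nontrivial closed walk on that path with no repeated edge, which is impossible. A nonempty forest has more vertices than edges, and the first claim follows. The second holds because there are at most $k$ square classes among the $t_X$.
\end{proof}

\subsection{Splitting off a prime}

\begin{proposition}\label{prop:split}
Suppose $p\mid N_\theta$ and $m_p=1$. Then $p\ge5$, $a_p=1$, and the restriction of $\rho$ to $\SL(\Z/p)$ is a multiple of one irreducible representation. The simple objects whose twists have order prime to $p$ span a modular subcategory $\cM_p$, and $C_\cM(\cM_p)\simeq\cT_p$.
\end{proposition}

\begin{proof}
Decompose $V$ according to the square class of $t_X^{(p)}$. Since $m_p=1$, each irreducible subrepresentation lies in one summand, so the summands are subrepresentations. They are spanned by basis vectors, and every coordinate of $se_\one$ is nonzero. Hence there is only one summand.

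If the $t_X^{(p)}$ were all equal, $p$ would not divide $N_\theta$. A root of unity of order dividing $24$ is alone in its square class. So Lemma~\ref{lem:classes}(a) gives $p\ge5$, $a_p=1$ and $V=W\otimes U$. Here $W$ is an irreducible representation of $\SL(\Z/p)$ of dimension $(p-1)/2$, and $U$ is a representation of $\SL(\Z/(n/p))$. Write $s=s_W\otimes s_U$.

Let $\cO_0$ be the set of simple $X$ with $t_X^{(p)}=t_\one^{(p)}$, that is, with $\theta_X$ of order prime to $p$. Let $w\in W$ span the eigenspace of $\ft$ for $t_\one^{(p)}$. Then $e_X=w\otimes u_X$ for $X\in\cO_0$, where the $u_X$ form a basis of $U$. The element $-1\in\Gamma_p$ acts on $W$ by a scalar, so it fixes every simple object. The group $\Gamma_p/\{\pm1\}$ permutes the eigenvalues of $\ft$ on $W$ simply transitively. It therefore acts freely on $\cO(\cM)$, with $\cO_0$ as a set of orbit representatives.

For $b\in\Gamma_p$ and $Y\in\cO_0$, we have $e_{\hat\sigma_b(Y)}=\pm G_b^{-1}e_Y=\pm w_b\otimes u_Y$, where $w_b\in W$ depends only on $b$. Let $\lambda_b$ be the coefficient of $w$ when $s_Ww_b$ is expanded in eigenvectors of $\ft$. Then
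\begin{equation}\label{eq:block}
s_{X,\hat\sigma_b(Y)}=\pm\lambda_b\,(s_U)_{X,Y}\qquad\text{for }X,Y\in\cO_0,
\end{equation}
with a sign independent of $X$. Dividing by the same equation for $X=\one$ gives
\begin{equation}\label{eq:constant}
\varphi_{\hat\sigma_b(Y)}(X)=\varphi_Y(X)\qquad\text{for }X,Y\in\cO_0.
\end{equation}

Identify $K(\cM)\otimes\mathbb{C}$ with the algebra of functions on $\Ch(\cM)$. The functions constant on $\Gamma_p$-orbits form a subalgebra of dimension $|\cO_0|$, which contains $\cO_0$ by \eqref{eq:constant}. So it is the span of $\cO_0$, and $\cO_0$ is the set of simple objects of a fusion subcategory $\cM_p$. By \eqref{eq:block} with $b=1$, the $S$-matrix of $\cM_p$ is a nonzero multiple of the invertible matrix $s_U$. Thus $\cM_p$ is modular, and $\cM\simeq\cM_p\boxtimes\cT$ with $\cT=C_\cM(\cM_p)$ of rank $(p-1)/2$.

The character of a simple object $Y\boxtimes Y'$ of this product restricts to $\varphi_Y$ on $K(\cM_p)$. By \eqref{eq:constant}, each $\hat\sigma_b(\one)$ with $b\in\Gamma_p$ therefore lies in $\cT$. These $(p-1)/2$ objects exhaust $\cO(\cT)$, so $\cT$ is transitive. Their twists $(t_\one^{(p)})^{b^2-1}$ are $p$-th roots of unity and are not all trivial. Hence $\cT\simeq\cT_p$ by \cite{NWZ}.
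\end{proof}

Call a prime $p\mid N_\theta$ \emph{split} if $m_p=1$. For distinct split primes $p,q$ we have $\cT_q\subseteq\cM_p$, because the twist of $\cT_q$ has order $q$. It follows that
\begin{equation}\label{eq:factor}
\cM\simeq\Bigl(\mathop{\boxtimes}_{p\text{ split}}\cT_p\Bigr)\boxtimes\cM_0,\qquad\text{where}\quad\cM_0=\bigcap_{p\text{ split}}\cM_p.
\end{equation}
The primes dividing $N_\theta(\cM_0)$, equivalently $\dim(\cM_0)$, are the primes dividing $N_\theta$ which are not split.

\subsection{Counting conjugate constituents}

For an eigenvalue $\tau$ of $t$, let $V_\tau$ be its eigenspace and put $H_\tau=\{b\in\Gamma:\tau^{b^2}=\tau\}$. This group acts on $V_\tau$ through the matrices $G_b$, and it depends only on the order of $\tau$. Let $k_\tau$ be the number of Galois orbits on which $t_X$ lies in the square class of $\tau$. A \emph{sign character} is a character with values in $\{\pm1\}$.

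\begin{lemma}\label{lem:conjugates}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Every character of $H_\tau$ occurs in $V_\tau$ with multiplicity at most $k_\tau$.
\item Let $\pi$ be an irreducible constituent of $\rho$. There are an eigenvalue $\tau$ and a sign character $\varepsilon$ of $H_\tau$ such that $\varepsilon$ occurs in the $\tau'$-eigenspace of $\pi(\ft)$ for every $\tau'$ in the square class of $\tau$.
\item The conjugates $\sigma_b^2\pi$, $b\in\Gamma$, fall into at most $k$ isomorphism classes.
\end{enumerate}
\end{lemma}

\begin{proof}
For the proof of (a), note that two Galois conjugate objects with $t_X=\tau$ are conjugate under $H_\tau$. So $V_\tau$ is a direct sum of $k_\tau$ representations of $H_\tau$, each generated by a single basis vector. A cyclic representation of a finite abelian group is multiplicity-free.

For the proof of (b), let $n_\pi$ be the product of the levels of the $\pi_p$. By Section~\ref{sec:local}, $\pi(\ft)$ has an eigenvalue $\tau$ of order $n_\pi$. For $b\in H_\tau$ we have $b^2\equiv1\pmod{n_\pi}$, so $G_b^2$ acts trivially on $\pi$. Hence $H_\tau$ acts on the $\tau$-eigenspace of $\pi(\ft)$ through sign characters; let $\varepsilon$ be one of them. The $G_b$ with $b\in\Gamma$ commute with this action and carry the $\tau$-eigenspace to the eigenspace of any $\tau'$ in the square class.

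For the proof of (c), recall that $\sigma_b^2\rho\cong\rho$ by Theorem~\ref{thm:DLN}, so each $\sigma_b^2\pi$ is a constituent of $\rho$. Since $\varepsilon$ is rational, it occurs in the $\tau^{b^2}$-eigenspace of $\sigma_b^2\pi$. As in (b), it then also occurs in the $\tau$-eigenspace. By (a), there is room for at most $k_\tau\le k$ such constituents.
\end{proof}

\begin{proposition}\label{prop:exponent}
For every prime $p\mid n$,
\[
a_p\le4m_p+5+2\lfloor\log_p(16k)\rfloor.
\]
\end{proposition}

\begin{proof}
We may assume $a_p\ge2$. Choose a constituent $\pi$ with $\pi_p$ of level $p^{a_p}$, and put $h=\lfloor a_p/2\rfloor$ and $\delta=\delta(\pi_p)$. By Lemma~\ref{lem:form}(b), the $p$-component of $\sigma_b^2\pi$ has discriminant $b^4\Delta(\pi_p)$. As $b$ varies, the number of these discriminants is the number of fourth powers in $(\Z/p^{h-\delta})^\times$. This number is at least $p^{h-\delta}/16$, for $p=2$ as well as for odd $p$. Lemma~\ref{lem:conjugates}(c) now gives $h-\delta\le\lfloor\log_p(16k)\rfloor$. Lemma~\ref{lem:classes}(b) gives $\delta\le2m_p+2$, and $a_p\le2h+1$.
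\end{proof}

We can now prove the main results in the modular case.

\begin{proof}[Proof of Theorem~\ref{thm:main} for modular categories]
Take the factorization \eqref{eq:factor}. Its first factor is transitive, and the dimensions of the two factors have no common prime divisor. Let $\Sigma$ be the set of primes dividing $\dim(\cM_0)$.

For the proof of (a), each $p\in\Sigma$ has $m_p\ge2$. So $|\Sigma|\le k-1$ by Lemma~\ref{lem:forest}.

For the proof of (b), sum Proposition~\ref{prop:exponent} over $\Sigma$. The sum $\sum_p\lfloor\log_p(16k)\rfloor$ over all primes counts the prime powers up to $16k$, so it is at most $16k$. With Lemma~\ref{lem:forest} this gives
\[
\sum_{p\in\Sigma}a_p\le4\sum_{p\in\Sigma}(m_p-1)+9|\Sigma|+32k\le13(k-1)+32k\le45k.
\]
The claim follows since $N_\theta(\cM_0)$ divides $n$.

For the proof of (c), we bound the length of $\rho$. Let $n_0$ be the part of $n$ prime to the split primes. It has at most $k+1$ prime divisors, by (a) and because $n\mid12N_\theta$. Thus every subgroup of $(\Z/n_0)^\times$ is generated by $k+2$ elements. Each $H_\tau$ is the product of such a subgroup with the groups $\{\pm1\}\subseteq\Gamma_p$ for $p$ split, and the latter act on $V$ by scalars. So at most $2^{k+2}$ sign characters of $H_\tau$ occur in $V_\tau$. Let $\tau$ run through representatives of the square classes. By Lemma~\ref{lem:conjugates}(a),(b), the length of $\rho$ is at most $2^{k+2}\sum_\tau k_\tau=2^{k+2}k$. The dimension of the commutant of $\rho$ is at most the square of its length.
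\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:log}]
The ring $K(\cM_0)$ is a subring of $K(\cM)$, so $k(\cM_0)\le k$. By \eqref{eq:rank} and Theorem~\ref{thm:main}(b), $\operatorname{rank}(\cM_0)\le kP^{45k}\le P^{46k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite} for modular categories]
All primes dividing $N_\theta$ lie in $\Pi$. A split prime divides $N_\theta$ once, and the others divide it at most $45k$ times. So $N_\theta$ is bounded, and by \eqref{eq:rank} so is the rank. There are finitely many modular fusion categories of each rank \cite[Theorem 3.1]{BNRW}.
\end{proof}

% ======================================================================
\section{Degenerate categories}\label{sec:degenerate}
% ======================================================================

Let $\cB$ be a pseudounitary braided fusion category, and let $\Rep(G)$ be the maximal Tannakian subcategory of its symmetric center. The de-equivariantization $\cS=\cB_G$ is pseudounitary, $\cB\simeq\cS^G$, and $\dim(\cB)=|G|\dim(\cS)$ \cite[Section 4]{DGNO}. The symmetric center of $\cS$ is $\mathrm{Vec}$ or $\mathrm{sVec}$.

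In the first case put $\cM=\cS$. In the second, let $f$ be the transparent fermion and let $\cM$ be a minimal modular extension of $\cS$. Such an extension exists by \cite{JFR} and is pseudounitary \cite[Section 2]{Sch}. Here $\cS=C_\cM(f)$ and $\dim(\cM)=2\dim(\cS)$. In both cases the same primes divide $\dim(\cM)$ and $\dim(\cS)$. The notation of Sections~\ref{sec:prelim} and~\ref{sec:structure} will refer to $\cM$.

\subsection{Comparing orbits}

Let $k_0$ be the number of orbits of $G\times\operatorname{Gal}(\overline{\Q}/\Q)$ on $\Ch(\cS)$.

\begin{lemma}\label{lem:compare}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $k(\cB)\ge k_0+k(\Rep(G))-1$.
\item Restriction $\Ch(\cM)\to\Ch(\cS)$ is surjective. If $\cM\ne\cS$, its fibers are the sets $\{\varphi_Y,\varphi_{f\otimes Y}\}$.
\item The autoequivalence of $\cS$ given by any $g\in G$ extends to a braided autoequivalence of $\cM$.
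\item At most $k_0-1$ primes divide $\dim(\cM_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A character of a subalgebra of a finite-dimensional commutative semisimple algebra extends to the whole algebra. In particular $\Ch(\cB)\to\Ch(\Rep(G))$ and $\Ch(\cM)\to\Ch(\cS)$ are surjective.

For the proof of (a), note that the forgetful functor maps $K(\cB)\otimes\Q$ onto the $G$-invariants of $K(\cS)\otimes\Q$. This embeds $\Ch(\cS)/G$ in $\Ch(\cB)$, compatibly with the Galois action. The image lies over the dimension character of $\Rep(G)$. Each of the other $k(\Rep(G))-1$ Galois orbits in $\Ch(\Rep(G))$ lies under at least one further orbit.

In (b) and (c) we may assume $\cM\ne\cS$. For the proof of (b), the characters $\varphi_Y$ and $\varphi_{f\otimes Y}$ agree on $K(\cS)$ because $\cS$ centralizes $f$. The number of simple objects fixed by $f$ is the trace of its fusion matrix $N_f$, which is
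\[
\sum_{Y\in\cO(\cM)}\varphi_Y(f)=2\operatorname{rank}(\cS)-\operatorname{rank}(\cM).
\]
So $f$ has exactly $\operatorname{rank}(\cS)=|\Ch(\cS)|$ orbits on $\cO(\cM)$, and these must be the fibers.

For the proof of (c), recall that the minimal modular extensions of $\cS$ form a torsor over the sixteen extensions of $\mathrm{sVec}$, and that their central charges are distinct \cite[Theorems 4.25 and 5.4]{LKW}; for the pseudounitary setting see \cite[Section 3]{Sch}. Composing the inclusion $\cS\subseteq\cM$ with $g$ does not change the central charge. It therefore gives an equivalent extension, and an equivalence between the two extends $g$.

For the proof of (d), first let $\cM=\cS$. The action of $G$ preserves twists, so the $t_X$ meet at most $k_0$ square classes. Lemma~\ref{lem:forest} gives the claim.

Now let $\cM\ne\cS$, and let $r$ be the number of odd primes dividing $\dim(\cM_0)$. We must show $k_0\ge r+2$. Write $t^{\mathrm{o}}$ for the odd part of $t$, and consider the assignment
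\[
Y\longmapsto\bigl(\text{the square class of }t^{\mathrm{o}}_Y,\ \varphi_Y(f)\bigr).
\]
Since $\theta_{f\otimes Y}=\pm\theta_Y$, it descends to $\Ch(\cS)$ by (b). It is constant on the orbits of $G\times\operatorname{Gal}(\overline{\Q}/\Q)$ by (c). Its first coordinate takes at least $r+1$ values by Lemma~\ref{lem:forest}. So it suffices to find $Y$ with $t^{\mathrm{o}}_Y=t^{\mathrm{o}}_\one$ and $\varphi_Y(f)=-1$.

The matrix $\Lambda=sN_fs^{-1}$ is diagonal with entries $\varphi_Y(f)$. Both $\Lambda$ and $N_f$ commute with $t^{\mathrm{o}}$, so $\Lambda$ commutes with $t^{\mathrm{o}}$ and $st^{\mathrm{o}}s^{-1}$. These two matrices generate the image of the odd factors of $\SL(\Z/n)$. Write $s=s^{\mathrm{o}}s^{(2)}$ for the odd and even components of $s$, and put $v=e_\one-e_f$. Then $N_fv=-v$, so $\Lambda$ acts by $-1$ on $sv$, hence also on $s^{(2)}v=(s^{\mathrm{o}})^{-1}sv$. Moreover $t^{\mathrm{o}}$ acts by $t^{\mathrm{o}}_\one$ on $v$, hence on $s^{(2)}v$. Any $Y$ in the support of $s^{(2)}v$ will do.
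\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main} for pseudounitary categories]
Parts (b) and (c) concern modular categories, so only the factorization and (a) remain. Let $\cT\subseteq\cM$ be the product of the $\cT_p$ over the split primes $p$ not dividing $|G|$. The fermion, if present, lies in $\cM_0$, so $\cT\subseteq\cS$. Each $\cT_p=C_\cM(\cM_p)$ is determined by the twists, so it is stable under $G$ by Lemma~\ref{lem:compare}(c).

We claim that the action of $G$ on $\cT_p$ is trivial. The simple objects of $\cT_p$ have distinct Frobenius--Perron dimensions, so a tensor autoequivalence $F$ fixes each of them. Up to Galois conjugacy, $\mathcal{C}(\mathfrak{sl}_2,p-2)$ is the Deligne product of $\cT_p$ with a pointed category of rank two, and $F\boxtimes\mathrm{id}$ fixes its generating object. This category is the semisimplification of a Temperley--Lieb category. The functor $F\boxtimes\mathrm{id}$ multiplies the cup and the cap by inverse scalars, which are removed by rescaling the generator. So $F$ is isomorphic to the identity as a tensor functor. The identity functor has no nontrivial tensor automorphisms, because $\cT_p$ has trivial universal grading. This proves the claim.

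Consequently each $\cT_p\subseteq\cT$ embeds in $\cS^G\simeq\cB$, and $\cB\simeq\cT\boxtimes\cB_0$ with $\dim(\cB_0)=|G|\dim(\cS)/\dim(\cT)$. No prime divides both $\dim(\cT)$ and $\dim(\cB_0)$, and each prime dividing $\dim(\cB_0)$ divides $|G|$ or $\dim(\cM_0)$. By Cauchy's theorem, at most $k(\Rep(G))-1$ primes divide $|G|$. By Lemma~\ref{lem:compare}(a),(d), the total number is at most
\[
\bigl(k(\Rep(G))-1\bigr)+(k_0-1)\le k(\cB)-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite} for pseudounitary categories]
All primes dividing $|G|$ or $\dim(\cM)$ lie in $\Pi$. By Lemma~\ref{lem:compare}(a), $G$ has at most $k$ conjugacy classes of cyclic subgroups. So the order of each element has at most $k$ divisors, and the exponent of $G$ divides $e=\prod_{p\in\Pi}p^{k-1}$. Hence $G$ has at most $ke$ conjugacy classes, and $|G|$ is bounded by Landau's theorem \cite{Lan}.

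By Lemma~\ref{lem:compare}(a),(b), $k(\cM)\le2|G|k$ is bounded. The modular case leaves finitely many possibilities for $\cM$. Therefore $\mathrm{FPdim}(\cB)\le|G|\,\mathrm{FPdim}(\cM)$ is bounded, which bounds the rank and the fusion coefficients of $\cB$. A fusion ring has only finitely many braided categorifications by Ocneanu rigidity \cite[Section 2.7]{ENO}.
\end{proof}

\begin{example}\label{ex:sharp}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For an odd prime $p$, a pointed modular category on $\Z/p^a$ has $k=a+1$ and rank $N_\theta=p^a$. So Theorem~\ref{thm:main}(b) and Corollary~\ref{cor:log} have the correct order of growth. Taking $a=1$ and varying $p$ shows that Theorem~\ref{thm:finite} needs the set $\Pi$.
\item Equality holds in Theorem~\ref{thm:main}(a) for the pointed categories on $\Z/p$, where $k=2$, and for $\Rep(A_5)$, where $k=4$. For $k=3$, take the adjoint subcategory of $\mathcal{C}(\mathfrak{sl}_2,pq-2)$ with $p\ne q$ odd primes. Its simple objects correspond to the nonzero residues modulo $pq$ up to sign, and the Galois group acts through multiplication by units.
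\end{enumerate}
\end{example}

\begin{note}
For degenerate categories we count orbits on characters, rather than on simple objects under one of the induced Galois actions of \cite{Sch}. An arbitrary induced action would not do. By \cite[Corollary 1]{Sch}, the category $\Rep((\Z/2)^r)$ has a transitive induced action for every $r$, so Theorem~\ref{thm:finite} would fail with $k=1$ and $\Pi=\{2\}$.
\end{note}

\end{document}
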